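\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[Continuous images of Radon-Nikod\'ym compacta]{A short proof that continuous images of Radon-Nikod\'ym compact spaces need not be Radon-Nikod\'ym}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avil\'es and Koszmider that a zero-dimensional Radon-Nikod\'ym compact space can have a continuous image which is not Radon-Nikod\'ym. In our example the domain is the product of a scattered compact space and the Cantor set.
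\end{abstract}

\maketitle

\section{Introduction}

A compact space is called Radon-Nikod\'ym (RN) when it embeds into a dual Banach space with the Radon-Nikod\'ym property, equipped with its weak$^*$ topology. Eberlein compacta and scattered compacta are examples. In his study of this class, Namioka \cite{Namioka} raised the following question:

\medskip
\begin{center}
\emph{Must a continuous image of an RN compact space be RN compact?}
\end{center}
\medskip

The answer is affirmative under several additional hypotheses on the image (see \cite{AviKal} for a survey), for instance when
\begin{enumerate}
\item it is zero-dimensional \cite{Arvanitakis}, or
\item its weight is smaller than $\mathfrak b$ \cite{Aviles}.
\end{enumerate}
In general it is negative, by the following result, of which this note gives a new proof in ZFC.

\begin{theorem}[Avil\'es and Koszmider \cite{AK}]\label{main}
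There are a zero-dimensional RN compact space $\LL_0$, a compact space $\LL_1$ which is not RN, and a continuous map $\pi$ from $\LL_0$ onto $\LL_1$.
\end{theorem}

The proof in \cite{AK} begins with a scattered space, built from Bernstein sets by an induction of length $\cc$. Its isolated points are replaced by Cantor sets, and then the points of the next level are resolved into Cantor sets, for $\LL_0$, or into intervals, for $\LL_1$. That $\LL_0$ is RN is shown indirectly: one checks that it is fragmented by a Reznichenko metric and applies theorems of Namioka \cite{Namiokanote} and Arvanitakis \cite{Arvanitakis} on quasi RN compacta. The later versions known to us keep both the resolutions and this indirect argument. They are due to Mart\'{\i}nez-Cervantes \cite{MC}, whose image is not even weakly RN, and to Mart\'{\i}nez-Celis and Morawski \cite{MM}, who obtain weight $\aleph_1$ from a parametrized diamond principle.

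Here $\LL_0$ is just the product of a scattered compact space $K$ and the Cantor set, so it is RN for an obvious reason, and $\pi$ is given by a one-line formula. There are no resolutions, quasi RN spaces or Bernstein sets, and $K$ is defined directly, with no enumeration. Apart from elementary topology, we use only Namioka's metric description of RN compacta, which we now recall.

\begin{definition}
Let $L$ be a compact space and let $d$ be a metric on the set $L$, not necessarily inducing its topology.
\begin{enumerate}
\item The metric $d$ \emph{fragments} $L$ if each nonempty closed subset of $L$ has nonempty relatively open subsets of arbitrarily small $d$-diameter.
\item The metric $d$ is \emph{lower semicontinuous} (l.s.c.) if $\{(p,p'):d(p,p')\le\varepsilon\}$ is closed in $L\times L$ for every $\varepsilon\ge 0$.
\end{enumerate}
\end{definition}

By \cite{Namioka}, a compact space is RN if and only if some l.s.c. metric fragments it.

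The idea of the proof is the following. A metric fragmenting $\LL_1$ produces, on the Cantor set above each point of $K$, a function onto $[0,1]$ which can climb every dyadic step of height $2^{-n}$ at a cost of at most $4^{-n}$. The space $K$ guesses a uniform limit $f_x$ of such functions at one of its points $x$, and $\pi$ collapses the Cantor set above $x$ by means of $f_x$. If the metric is l.s.c., the resulting interval can be crossed at a cost of at most $2^n4^{-n}$ for every $n$, which is absurd.

This last estimate comes from \cite{AK}, as does the plan of placing Cantor sets over a scattered space of height three which predicts where a metric will be small. What we change is the object predicted: a single continuous function on the Cantor set, used for a whole neighborhood of $x$. This is what allows $\LL_0$ to be a product. The prediction itself uses a known device, a sequence which records the values of a given map at its own initial segments. It underlies Kurepa's work on trees of well-ordered sets (see \cite{Todorcevic}) and the simplest of Shelah's black boxes \cite{Shelah}.

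Section \ref{notation} fixes notation and Section \ref{starting} states what we require of $K$. In Section \ref{image} we derive Theorem \ref{main} from these requirements, and in Section \ref{tree} we construct $K$. Our spaces have weight $\cc$, like those of \cite{AK}. We do not address the question, asked there, whether weight $\mathfrak b$ is possible.

\section{Some notation}\label{notation}

Compact spaces are Hausdorff and $\N=\{1,2,\ldots\}$. The Cantor set is $\Delta=\{0,1\}^\N$, and $\rho$ is a metric inducing its topology. The characteristic function of a set $E$ is $1_E$. If $s$ is a sequence, possibly transfinite, then $s|\alpha$ is its initial segment of length $\alpha$. Concatenation is denoted by $t^\frown s$.

We write $M$ for the set of all continuous functions $\Delta\To[0,1]$ with the uniform distance. It is a separable metric space.

\section{The starting scattered space}\label{starting}

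By a \emph{guessing space} we mean a scattered compact space $K$, together with a set $B\subseteq K$ and a function $f_x\in M$ for each $x\in B$, such that:
\begin{enumerate}
\item[(G1)] Each $x\in B$ has a clopen neighborhood $V_x$ with $V_x\cap B=\{x\}$.
\item[(G2)] For every map $\varphi:K\To M$, continuous or not, there are $x\in B$ and a sequence $(a_k)$ in $K$ such that $a_k\to x$ and $\varphi(a_k)\to f_x$ uniformly.
\end{enumerate}

\section{How to obtain the continuous image from a guessing space}\label{image}

Given a guessing space, let $\LL_0=K\times\Delta$ and define $\pi:\LL_0\To[0,1]^B$ by
$$\pi(u,z)=\bigl(1_{V_x}(u)\,f_x(z)\bigr)_{x\in B}.$$
Each coordinate is continuous because $V_x$ is clopen. Hence $\pi$ is continuous and $\LL_1=\pi(\LL_0)$ is compact. Let $e_x\in[0,1]^B$ be the vector with $1$ at $x$ and $0$ elsewhere. By (G1),
\begin{equation}\label{fiber}
\pi(x,z)=f_x(z)\,e_x\qquad(x\in B,\ z\in\Delta).
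\end{equation}

\begin{proposition}\label{isRN}
The space $\LL_0$ is a zero-dimensional RN compactum.
\end{proposition}

\begin{proof}
Scattered compact spaces are zero-dimensional, and hence so is $K\times\Delta$. Let $d_0$ be the discrete $\{0,1\}$-valued metric on $K$ and put
$$d\bigl((u,z),(u',z')\bigr)=d_0(u,u')+\rho(z,z').$$
This metric is l.s.c., being the sum of the characteristic function of an open set and a continuous function. Given a nonempty $F\subseteq\LL_0$, choose $(u,z)\in F$ such that $u$ is isolated in the projection of $F$ to $K$. For every open neighborhood $W$ of $z$, the set $F\cap(\{u\}\times W)$ is nonempty and open in $F$, and its $d$-diameter is at most the $\rho$-diameter of $W$. So $d$ fragments $\LL_0$.
\end{proof}

\begin{lemma}\label{staircase}
Let $L$ be a compact space fragmented by a metric $\delta$, and let $g:\Delta\To L$ be continuous. Then there is $f\in M$ such that, for all integers $n\ge1$ and $0\le j<2^n$, there are $z,z'\in\Delta$ with
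$$f(z)=\frac{j}{2^n},\qquad f(z')=\frac{j+1}{2^n},\qquad \delta\bigl(g(z),g(z')\bigr)\le 4^{-n}.$$
\end{lemma}

\begin{proof}
We choose nonempty clopen sets $U_t\subseteq\Delta$, indexed by the finite binary sequences, starting with $U_\emptyset=\Delta$. Suppose that $U_t$ is given and $t$ has length $n-1$. The compact set $g(U_t)$ has a nonempty relatively open subset $O$ of $\delta$-diameter at most $4^{-n}$. Let $U_{t^\frown0}$ and $U_{t^\frown1}$ be disjoint nonempty clopen subsets of the nonempty open set $U_t\cap g^{-1}(O)$. In this way, for each $n\geq 1$ the sets $U_t$, $t\in\{0,1\}^n$, are pairwise disjoint and their images under $g$ have $\delta$-diameter at most $4^{-n}$. Put
$$f=\sum_{n=1}^\infty 2^{-n}\,1_{G_n},\qquad\text{where } G_n=\bigcup\bigl\{U_t: t\in\{0,1\}^n,\ t_n=1\bigr\}.$$
The sets $G_n$ are clopen and the series converges uniformly, so $f\in M$. For every $s\in\{0,1\}^\N$, compactness gives a point $z_s\in\bigcap_n U_{s|n}$, and $f(z_s)=\sum_n s_n2^{-n}$.

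Given $n$ and $j$, take $t\in\{0,1\}^n$ with $\sum_{i\le n}t_i2^{-i}=j/2^n$. The points $z=z_{t^\frown(0,0,\ldots)}$ and $z'=z_{t^\frown(1,1,\ldots)}$ both lie in $U_t$, and $f$ takes the required values at them.
\end{proof}

\begin{proposition}\label{notRN}
No l.s.c. metric fragments $\LL_1$. Hence $\LL_1$ is not RN.
\end{proposition}

\begin{proof}
Suppose that $\delta$ is such a metric. For each $a\in K$, let $\varphi(a)\in M$ be the function given by Lemma \ref{staircase} for the map $z\mapsto\pi(a,z)$. By (G2) there are $x\in B$ and a sequence $a_k\to x$ such that the functions $h_k=\varphi(a_k)$ converge uniformly to $f_x$.

Fix $n\ge1$ and $0\le j<2^n$. For each $k$ there are $z_k,z_k'\in\Delta$ with
$$h_k(z_k)=\frac{j}{2^n},\qquad h_k(z_k')=\frac{j+1}{2^n},\qquad \delta\bigl(\pi(a_k,z_k),\pi(a_k,z_k')\bigr)\le4^{-n}.$$
Along a subsequence, $z_k\to z$ and $z_k'\to z'$ in $\Delta$. Uniform convergence gives $f_x(z)=j/2^n$ and $f_x(z')=(j+1)/2^n$. By the continuity of $\pi$ and \eqref{fiber}, along this subsequence we have
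$$\pi(a_k,z_k)\to\pi(x,z)=\frac{j}{2^n}\,e_x,\qquad \pi(a_k,z_k')\to\pi(x,z')=\frac{j+1}{2^n}\,e_x.$$
In particular these two multiples of $e_x$ belong to $\LL_1$, and since $\delta$ is l.s.c.,
$$\delta\Bigl(\frac{j}{2^n}\,e_x,\ \frac{j+1}{2^n}\,e_x\Bigr)\le4^{-n}.$$
The point $x$ depends neither on $j$ nor on $n$. Summing over $j$, we get $\delta(0,e_x)\le 2^{-n}$ for every $n$. This is impossible, because $e_x\ne0$.
\end{proof}

\begin{remark}
The point $z'$ found for $j$ and the point $z$ found for $j+1$ have the same value under $f_x$, but they need not coincide. So the $2^n$ short steps may be disconnected in $\LL_0$, and it is $\pi$ that joins them into a chain.
\end{remark}

\section{A guessing space from a tree of countable sequences}\label{tree}

Let $S$ be the set of countable successor ordinals, and let $A$ be the set of all sequences $a:\alpha\To M$ with $\alpha\in S$. Let $B$ be the set of all sequences $x:\lambda\To M$, where $\lambda$ is a countable limit ordinal, for which there exist $\alpha_1<\alpha_2<\cdots$ in $S$ with supremum $\lambda$ such that $(x(\alpha_k))_k$ converges in $M$. For each $x\in B$ fix one such sequence of ordinals $(\alpha_k^x)_k$, and put
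$$f_x=\lim_k x(\alpha_k^x),\qquad C_x=\{x|\alpha_k^x:k\in\N\}\subseteq A.$$
The union of any infinite subset of $C_x$ is the sequence $x$. Therefore $C_x\cap C_y$ is finite whenever $x\ne y$.

The sets $A$ and $B$ are disjoint, and we give $A\cup B$ the usual topology associated with an almost disjoint family (cf.\ \cite{Mrowka}): the points of $A$ are isolated, and the basic neighborhoods of $x\in B$ are the sets $\{x\}\cup(C_x\setminus F)$ with $F$ finite. This space is Hausdorff and locally compact. Let $K=A\cup B\cup\{\infty\}$ be its one-point compactification. It is scattered, since the points of $A$ are isolated in $K$ and those of $B$ are isolated in $K\setminus A$. The compact open sets $V_x=\{x\}\cup C_x$ witness (G1).

To verify (G2), let $\varphi:K\To M$ be given. Define $b:\omega_1\To M$ recursively by
$$b(\alpha)=\varphi(b|\alpha)\quad\text{if }\alpha\in S,\qquad b(\alpha)=0\quad\text{otherwise}.$$
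There is $f\in M$ each of whose neighborhoods contains $b(\alpha)$ for uncountably many $\alpha\in S$. Indeed, otherwise the Lindel\"of space $M$ would be covered by countably many sets, each containing $b(\alpha)$ for only countably many $\alpha\in S$, whereas $S$ is uncountable. So we can choose $\alpha_1<\alpha_2<\cdots$ in $S$ with $b(\alpha_k)\to f$. Let $\lambda=\sup_k\alpha_k<\omega_1$. Then $x=b|\lambda$ belongs to $B$.

The ordinals $\alpha_k^x$ may differ from the $\alpha_k$, but the identity $\varphi(x|\alpha)=x(\alpha)$ holds for \emph{every} successor ordinal $\alpha<\lambda$. Hence the points $a_k=x|\alpha_k^x$, which converge to $x$ in $K$, satisfy
$$\varphi(a_k)=x(\alpha_k^x)\to f_x.$$
Thus $K$ is a guessing space, and Theorem \ref{main} follows from Propositions \ref{isRN} and \ref{notRN}.\qed

\begin{remark}
Both $\LL_0$ and $\LL_1$ have weight $\cc$. On the one hand, $|\LL_1|\le|\LL_0|\le\aleph_1\cdot\cc^{\aleph_0}=\cc$, and the weight of a compact space is at most its cardinality. On the other hand, each of the $\cc$ surjections $f\in M$ gives a constant sequence $x\in B$ of length $\omega$ with $f_x=f$. The corresponding vectors $e_x$ form a discrete subset of $\LL_1$ of size $\cc$, and choosing one preimage of each gives such a subset of $\LL_0$.
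\end{remark}

\end{document}
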